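\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.75cm,right=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Grassmann defective varieties]{On the classification of Grassmann defective varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

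\begin{abstract}
This paper studies the secant varieties of $Y\times\P^k$, where $Y\subset\P^{N-1}$ is an arbitrary variety of dimension $n\ge2$ with $N\ge 8n^8$. For $k\ge n$ we prove that a defect other than the unbalanced one has only two possible causes: a secant variety of $Y$ is a cone, or $Y$ carries a pencil of divisors each spanning at most a $\P^{2n-3}$. Both causes do produce defects, and the number $2n-3$ is sharp. A second technique treats $k<n$ under a condition on osculating spaces. As an application, we determine all Segre-Veronese varieties $Y$ with $N\ge 8n^8$ for which some $Y\times \P^k$ has a balanced defect.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Several tensors of the same format can be decomposed simultaneously, that is, written as linear combinations of one common set of decomposable tensors. How many decomposable tensors are needed for $k+1$ general ones? Terracini \cite{T} studied this question for ternary forms in 1915. It makes sense for every projective variety, and we treat it in that generality.

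Let $V$ be a complex vector space of dimension $N$, and let $Y\subset\P(V)$ be an irreducible non-degenerate variety of dimension $n\ge2$, possibly singular. Let $W$ be a vector space of dimension $c=k+1\ge2$. The $c$-tuples of vectors that lie in the span of $s$ points of $Y$ fill a dense subset of the cone over $\sigma_s(Y\times\P^k)\subset\P(V\otimes W)$, the $s^{\mathrm{th}}$ secant variety of the Segre product. For $1\le s\le N$ we have
\begin{equation}\label{eq:expected}
\dim\sigma_s(Y\times\P^k)+1\ \le\ \min\{Nc,\ s(n+c),\ s(N+c-s)\}.
\end{equation}
The first two terms give the usual expected dimension. The third comes from the $N\times c$ matrices of rank at most $s$, and it accounts for the well known \emph{unbalanced} defects \cite{CGG}. We say that $T(Y;k;s)$ is \emph{true} if equality holds in \eqref{eq:expected}, and that $T(Y;k)$ is true if it holds for all $s\le N$. If $T(Y;k)$ is false for some $k$, then $Y$ is called \emph{Grassmann defective}; see \cite{ChCo,DF,BBCC} for the equivalent formulation in terms of Grassmannians.

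Grassmann defective varieties have been classified only in low dimension. Chiantini and Ciliberto proved that curves are never Grassmann defective \cite{CC1}, and they classified the surfaces for which $T(Y;1)$ is false \cite{CC2}. The threefolds for which $T(Y;1;3)$ is false are classified in \cite{ChCs}. In arbitrary dimension, $T(Y;k;s)$ is true if $s\le c$ or $s\ge N-n$ (see \cite{BL,BBCC}).

The same problem is an obstacle to the classification of defective Segre-Veronese varieties. The differential Horace lemma of Abo and Brambilla \cite{AB} needs a factor of degree at least three. Their conjecture that there are no defects when both degrees are at least three was proved by Galuppi and Oneto \cite{GO}, and the result was extended to any number of factors in \cite{ABGO}. Ballico \cite{Bal} showed that, under numerical assumptions, non-defectivity survives multiplication by a $\P^1$ of degree at least two. For a factor of degree one, the splitting method of \cite{AOP} and \cite[Section~4]{ABGO} leaves in general $k$ values of $s$ undecided, even if $Y$ is not defective. The theorem of Taveira Blomenhofer and Casarotti \cite{BC} on invariant varieties leaves a similar gap. In both cases the gap surrounds the expected generic rank.

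Our goal is to find all the causes of Grassmann defectivity when the codimension is large. A \emph{small pencil} on $Y$ is an irreducible one-parameter family of irreducible divisors that covers $Y$, and whose general member spans a projective space of dimension at most $2n-3$.

\begin{theorem}\label{th:main}
Let $N\ge 8n^8$ and $k\ge n$. If $T(Y;k)$ is false, then one of the following holds:
\begin{itemize}
\item[(a)] $\sigma_j(Y)$ is a cone different from $\P(V)$ for some $j\le \frac{N}{n+c}+2n^7$;
\item[(b)] $Y$ has a small pencil.
\end{itemize}
\end{theorem}

Neither alternative can be omitted (see Proposition~\ref{prop:converse}). For a wide class of manifolds we obtain a necessary and sufficient condition.

\begin{corollary}\label{cor:iff}
Let $Y$ be smooth and linearly normal, with $H^1(Y,\cO_Y)=0$ and $N\ge8n^8$. Suppose that no secant variety of $Y$ other than $\P(V)$ is a cone. Then $T(Y;k)$ is true for all $k\ge n$ if and only if $Y$ has no small pencil.
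\end{corollary}

The remaining values $1\le k<n$ are treated by a different technique. It requires a non-degeneracy condition (J) on the second derivatives of $Y$, given in Definition~\ref{def:J}.

\begin{theorem}\label{th:smallk}
Let $N\ge8n^8$ and $1\le k<n$. If $Y$ satisfies \textup{(J)} and $T(Y;k)$ is false, then \textup{(a)} holds.
\end{theorem}

For Segre-Veronese varieties the two theorems combine as follows.

\begin{theorem}\label{th:SV}
A Segre-Veronese variety $Y$ with $n\ge 2$ and $N\ge8n^8$ is Grassmann defective if and only if it is $\P^1\times\P^b$ embedded by $\cO(a,1)$, or $\P^1\times\P^1\times\P^b$ embedded by $\cO(a,1,1)$. For every other such $Y$ and every $2\le c\le N-n$, the generic rank with respect to $Y\times\P^k$ is $\lceil Nc/(n+c)\rceil$.
\end{theorem}

The hypothesis $N\ge8n^8$ excludes tensors of low order. Thus we do not settle the conjectural lists of \cite{AB} and \cite{AOP}, and we do not claim that the exponent $8$ is optimal.

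In Section~\ref{sec:induction} we prove Theorem~\ref{th:smallk} by a degeneration. We then show that a defect with $k\ge n$ produces a very large family of linear sections of excess dimension, on $Y$ or on a tangential projection of $Y$. In Section~\ref{sec:special} we prove that such a family forces a small pencil. Section~\ref{sec:classification} completes the proofs, and Section~\ref{sec:conjecture} discusses small codimension. No computer calculation is used.

\section{Inductive techniques}\label{sec:induction}

Spans $\langle\,\cdot\,\rangle$ are vector subspaces of $V$, and we do not distinguish a point from a vector representing it. For a smooth point $y\in Y$, we write $T_y\subset V$ for the cone over the projective tangent space, and $T_i$ for $T_{y_i}$. We say that $Y$ is \emph{$m$-independent} if $T_1+\dots+T_m$ is a direct sum for general $y_1,\dots,y_m$. We use the trisecant lemma in the following form.

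\begin{lemma}\label{lem:trisecant}
Let $Y'$ be an irreducible variety with $\dim\langle Y'\rangle=\tau$. The span of $t\le\tau$ general points of $Y'$ meets $Y'$ in a set of dimension $\max\{0,\dim Y'-\tau+t\}$.
\end{lemma}

Let $(y_i,w_i)$, $1\le i\le s$, be general points of $Y\times\P^k$. Put $Z=(y_1,\dots,y_s)$ and $u=N-s$. The image $S_i$ of $T_i$ in $V/\langle Z\rangle$ has dimension $\min\{n,u\}$. The tangent space at $(y_i,w_i)$ is $y_i\otimes W+T_i\otimes w_i$. By Terracini's lemma, the left-hand side of \eqref{eq:expected} is therefore $sc+\operatorname{rank}\alpha$, where
\[
\alpha:\bigoplus_{i=1}^sS_i\longrightarrow (V/\langle Z\rangle)\otimes W,\qquad (t_i)\longmapsto\sum t_i\otimes w_i .
\]
If $u\le n$, then $\operatorname{rank}\alpha=u\min\{s,c\}$ and $T(Y;k;s)$ is true. If $u>n$, then $T(Y;k;s)$ is true if and only if $\alpha$ has maximal rank.

\begin{lemma}\label{lem:fixed}
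Let $Y$ be $m$-independent, let $O\subset V$ be a subspace, and let $\Sigma$ be the sum of $p$ general tangent spaces. If $\dim (O+\Sigma)/\Sigma<m-p$, then $O\cap\Sigma=0$.
\end{lemma}

\begin{proof}
Put $\delta_i=\dim O\cap(T_1+\dots+T_i)$ for $i\le m$. The difference $\delta_i-\delta_{i-1}$ equals $\dim T_i\cap(O+T_1+\dots+T_{i-1})$, so it is non-decreasing in $i$. If $\delta_p>0$, then $\dim O\ge\delta_m\ge\delta_p+m-p$, against the hypothesis.
\end{proof}

The next lemma is due to \AA dlandsvik \cite{Ad}; see also \cite{BC}.

\begin{lemma}\label{lem:cone}
If $(m+n)(n+1)<N$ and $Y$ is not $m$-independent, then $\sigma_j(Y)$ is a cone different from $\P(V)$ for some $j<m+n$.
\end{lemma}

\begin{proof}
The numbers $\dim T_y\cap(T_1+\dots+T_j)$, for general points, are non-decreasing in $j$ and at most $n+1$. They are positive for $j=m-1$. So the numbers for $j$ and $j+1$ agree for some $m-1\le j<m+n$. Exchanging one point at a time, we see that
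\[
K_y=T_y\cap(T_1+\dots+T_j)\neq0
\]
does not depend on $y_1,\dots,y_j$. Thus $K_y$ lies in the general tangent space of $\sigma_j(Y)$, and this variety is a cone. It is not $\P(V)$, because $j(n+1)<N$.
\end{proof}

\subsection{Splitting the linear factor}
The method of \cite{AOP} specializes the $w_i$ to basis vectors of $W$. It can distribute conditions among the copies of $V$ only in multiples of $n$. We remove this restriction by letting triples of points collide. Collisions were used for related purposes in \cite{GO}.

\begin{definition}\label{def:J}
Let $y(x_1,\dots,x_n)\in V$ be a local parametrization of $Y$, and denote partial derivatives by $\partial_i$. We say that $Y$ satisfies (J) if, for every subspace $O\subset V$ with $\dim O\le6n^2$, the $2n+2$ vectors
\[
y,\quad \partial_1y,\dots,\partial_ny,\quad \partial_1\partial_1y,\dots,\partial_1\partial_ny,\quad \partial_2\partial_2y
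\]
are independent modulo $O$, at a general point and in general coordinates.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:smallk}]
Assume that (a) fails. By Lemma~\ref{lem:cone}, $Y$ is $m$-independent for $m=\lfloor N/(n+c)\rfloor+7n^2$. It is enough to prove $T(Y;k;s)$ when $s$ is the floor or the ceiling of $Nc/(n+c)$. Fix a basis $e_1,\dots,e_c$ of $W$.

\smallskip\noindent{\sc Step 1.}
Let $A$ be the span of the vectors in Definition~\ref{def:J} at $x=0$, and put
\[
B=T_y+\langle\partial_1^2y,\partial_1\partial_2y,\partial_2^2y\rangle,\qquad \Pi=\langle y,\partial_1y,\partial_2y\rangle .
\]
We claim that, for $1\le i<c$, the subspace
\begin{equation}\label{eq:block}
(A\otimes e_i)\oplus(B\otimes e_{i+1})\oplus\bigoplus_{l\ne i,i+1}\Pi\otimes e_l
\end{equation}
is a limit of sums of three tangent spaces to $Y\times\P^k$. Its dimension is $3(n+c)$.

Take the points $x^0=0$, $x^1=(\delta,0,\dots,0)$ and $x^2=(0,\delta,0,\dots,0)$, paired with $w^0=e_i$, $w^1=e_i+e_{i+1}$ and $w^2=e_{i+1}$. As $\delta\to0$, the limit of the sum of the three tangent spaces contains $\Pi\otimes W$ and $T_y\otimes\langle e_i,e_{i+1}\rangle$. For $a\neq b$ the sum contains
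\[
\delta^{-2}\bigl(y(x^b)-y(x^a)-dy_{x^a}(x^b-x^a)\bigr)\otimes w^a .
\]
So the limit contains the second derivative along each side of the triangle, tensored with $\langle e_i,e_{i+1}\rangle$. Hence it contains $B\otimes\langle e_i,e_{i+1}\rangle$. For $l\ge3$ it also contains the limit of
\[
\delta^{-1}\bigl(\partial_ly(x^1)\otimes w^1-\partial_ly(x^0)\otimes w^0-\partial_ly(x^2)\otimes w^2\bigr),
\]
which is $\partial_1\partial_ly\otimes e_i+(\partial_1\partial_ly-\partial_2\partial_ly)\otimes e_{i+1}$. Now rescale $e_{i+1}$ by a factor tending to $0$. This gives \eqref{eq:block}.

\smallskip\noindent{\sc Step 2.}
Write $sn=d_1+\dots+d_c$, with each $d_i$ the floor or the ceiling of $sn/c$. Define $0\le a_i<n$ by $a_i\equiv-(d_1+\dots+d_i)\pmod n$, so that $a_0=a_c=0$. Define integers $p_i$ by
\[
d_i=(2n-1)a_i+(n+1)a_{i-1}+np_i .
\]
Since $d_i\ge3n^2$, we have $0\le p_i\le N/(n+c)+2$. Moreover $\sum p_i+3\sum a_i=s$.

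For each $i$, take $a_i$ general subspaces \eqref{eq:block}, and the tangent spaces at $p_i$ general points of $Y\times\{e_i\}$. The sum of all these spaces has the form $\bigoplus V_i\otimes e_i$. The subspaces \eqref{eq:block} contribute to $V_i$ a sum of copies of $A$, $B$ and $\Pi$ whose dimensions add up to less than $6n^2$. This sum is direct by (J). By Lemma~\ref{lem:fixed} it is independent of the $p_i$ tangent spaces to $Y$. The other generators of $V_i$ are general points of $Y$. Thus $\dim V_i=\min\{N,s+d_i\}$. These numbers add up to $\min\{Nc,s(n+c)\}$, and we conclude by semicontinuity.
\end{proof}

\subsection{Special families and tangential projections}

\begin{remark}\label{rem:symmetry}
We will often meet subspaces $A_1,\dots,A_s$ attached equivariantly to the general point of an irreducible variety on which the symmetric group acts. We call such a collection \emph{symmetric}. The dimension of $\sum_{i\in J}A_i$ is then a concave function of $|J|$, and that of $\bigcap_{i\in J}A_i$ is a convex function of $|J|$. So if the $A_i$ span a space of dimension $a$, then any $a$ of them span it. If they have dimension $\rho$ and intersection zero, then any $\rho+1$ of them have intersection zero.
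\end{remark}

\begin{lemma}\label{lem:frame}
Let $G_1,\dots,G_s$ be a symmetric collection of $\rho$-dimensional subspaces spanning a space $G$ of dimension $r\le s$. For $1\le\beta\le\rho$, let $b_\beta$ be the number of indices $l$ with
\[
\dim(G_1+\dots+G_l)-\dim(G_1+\dots+G_{l-1})\ge\beta .
\]
Then $b_1\ge\dots\ge b_\rho\ge1$ and $\sum b_\beta=r$. There are $g_1,\dots,g_\rho\in G^*$ that restrict to a basis of $G_i^*$ for every $i\ge b_1$, and such that $g_\beta$ vanishes on $G_l$ for $l<b_\beta$.
\end{lemma}

\begin{proof}
The first assertion is clear. For $i\ge b_1$, the forms vanishing on $G_l$ for all $l<b_\beta$ restrict to a subspace of $G_i^*$ of dimension at least $\beta$, by symmetry. Choose $g_\beta$ general among these forms.
\end{proof}

\begin{definition}\label{def:special}
Let $\cJ\subset Y^s\times\Gr(h,V)$ be an irreducible subvariety that dominates $Y^s$ and is invariant under permutations of the $s$ points. For its general point $(Z,\Lambda)$, put $G=V/\Lambda$, $r=\dim G$, $u=N-s$ and $L_i=T_i\cap\Lambda$. Let $G_i$ be the image of $T_i$ in $G$. We call $\cJ$ a \emph{special family} if there are integers $d,\rho\ge1$ with $d+\rho=n$ such that
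\begin{itemize}
\item[(i)] $y_i\in\Lambda$, $\dim L_i=d+1$ and $\sum L_i=\Lambda$;
\item[(ii)] $\sum G_i=G$ and $\bigcap G_i=0$;
\item[(iii)] $\dim\cJ-sn>\rho u-nr$.
\end{itemize}
Note that $\dim G_i=\rho<r\le u$. We say that $Y$ has \emph{property} (S) if it is $n^7$-independent and has a special family with $s>n^8$ and $u\le n^3$.
\end{definition}

We denote by $Y_j$ the projection of $Y$ from $j$ general tangent spaces. The following proof begins with a dimension count of the kind used for general representations of quivers \cite{Sch}.

\begin{theorem}\label{th:reduction}
Let $N\ge8n^8$ and $k\ge n$, and let $Y$ be $m$-independent for $m=\lfloor N/(n+c)\rfloor+n^7$. Suppose that $T(Y;k)$ is false. Then either $Y$ has property \textup{(S)}, or both $Y_j$ and $Y_{j+1}$ have it for some $j<m-n^7$.
\end{theorem}

\begin{proof}
{\sc Step 1.} For some $s<N-n$ the map $\alpha$ is neither injective nor surjective. The $w_i$ are then dependent, so $s>c$, and $\sigma_{N-n}(Y\times\P^k)$ fills the ambient space. Increase $s$ to the largest value for which $\sigma_s(Y\times\P^k)$ does not fill it. We still have $u>n$, and $\alpha$ is still not injective. Moreover $(s+1)(n+c)\ge Nc$, so
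\begin{equation}\label{eq:u}
u\le \frac{nN}{n+c}+1\le s .
\end{equation}
Since $\lceil u/n\rceil\le m$, we have
\begin{equation}\label{eq:S}
\dim(S_1+\dots+S_l)=\min\{u,ln\}\quad\text{for all }l\le s.
\end{equation}

Let $\cI$ be the variety of tuples $(Z,w_1,\dots,w_s,\psi)$, where the points are general and $\psi:V\to W^*$ annihilates the tangent spaces at all the $(y_i,w_i)$. It is a vector bundle over an open subset of $(Y\times\P^k)^s$. Its rank $\omega$ satisfies $\omega\ge1$ and $\omega\ge uc-sn+1$, and hence
\begin{equation}\label{eq:omega}
\omega\ge\lambda(uc-sn)+1\quad\text{for all }0\le\lambda\le1 .
\end{equation}
At the general point of $\cI$, put $L_i=T_i\cap\ker\psi$ and $\Lambda=\sum L_i$. Then $T_i\cap\Lambda=L_i$. Let $\cJ$ be the closure of the set of pairs $(Z,\Lambda)$, and write $\dim L_i=d+1$ and $\rho=n-d$.

Let $0\ne(t_i)\in\ker\alpha$. The rank of $\alpha$ is locally constant, so we may extend the relation $\sum t_i\otimes w_i=0$ to nearby $w_i$ and differentiate it. This shows that $t_i\otimes W\subset\operatorname{im}\alpha$, so $\psi(t_i)=0$ and $d\ge1$. By \eqref{eq:S} the $T_i$ span $V$. Hence $\rho\ge1$ and $\sum G_i=G$. The map $\psi$ is injective on $G_i$, and $\psi(G_i)$ annihilates $w_i$. As the $w_i$ span $W$, we get $\bigcap G_i=0$.

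\smallskip\noindent{\sc Step 2.}
Fix a general $Z$. Let $\eta=\dim\cJ-sn$ be the dimension of the corresponding family of subspaces $\Lambda$, and put $\theta=\rho u-nr$. Given $\Lambda$, there are at most $cr$ parameters for $\psi$, and then at most $c-1-\rho$ for each $w_i$. Therefore
\[
s(c-1)+\omega\le\eta+cr+s(c-1-\rho).
\]
By \eqref{eq:omega} with $\lambda=\rho/n$, this gives
\begin{equation}\label{eq:lower}
\eta\ge\frac cn\,\theta+1 .
\end{equation}
Since $\eta\ge0$ and $c>n$, we have $\eta>\theta$. Thus $\cJ$ is a special family.

Next we bound $\eta$ from above. A tangent vector to the family with $Z$ fixed is a linear map $\varphi:\Lambda/\langle Z\rangle\to G$ with $\varphi(L_i)\subset G_i$ for all $i$. Take $b_\beta$ and $g_\beta$ as in Lemma~\ref{lem:frame}. By \eqref{eq:S} we have $b_1\le\lceil u/n\rceil$. The space $\Lambda/\langle Z\rangle$ has dimension $u-r\le s-b_1$, so it is spanned by the $L_i$ with $i\ge b_1$. Hence $\varphi$ is determined by the forms $g_\beta\circ\varphi$. Such a form vanishes on the $L_l$ with $l<b_\beta$, and by \eqref{eq:S} their images span a space of dimension $d(b_\beta-1)$. Thus
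\[
\eta\le\rho(u-r)-d(r-\rho)=\theta+d\rho .
\]
Together with \eqref{eq:lower} and $c\ge n+1$, this gives $\theta/n<d\rho$, that is, $r>\rho u/n-d\rho$. Consequently
\begin{equation}\label{eq:b}
b_\rho\ge r-(\rho-1)\lceil u/n\rceil>u/n-\rho(d+1)+1 .
\end{equation}

\smallskip\noindent{\sc Step 3.}
If $b_\rho\le2$, put $j=0$. Otherwise let $j$ be either $b_\rho-3$ or $b_\rho-2$. We show that $Y_j$ has property (S). By \eqref{eq:u} we have $j\le m-n^7$, so $Y_j$ has dimension $n$ and is $n^7$-independent.

Fix general $y_1,\dots,y_j$. The corresponding fiber of $\cI$ is irreducible. Project its pairs $(Z,\Lambda)$ from $T_1+\dots+T_j$, discarding the first $j$ points. If $j>0$, any $j+2$ of the $G_i$ are independent. So conditions (i) and (ii) are preserved, with the same $d$ and $\rho$. The numbers $s,u,r$ become $s-j$, $u-jn$ and $r-j\rho$, so $\theta$ does not change. A tangent vector $\varphi$ as in Step~2 that induces the zero map after projection satisfies $\varphi(L_i)\subset G_i\cap(G_1+\dots+G_j)=0$ for $i>j$, and so $\varphi=0$. Thus $\eta$ does not drop, and (iii) holds. Finally, \eqref{eq:b} and \eqref{eq:u} give
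\[
u-jn<n\bigl(\rho(d+1)+2\bigr)\le n^3,\qquad s-j\ge N-u-\frac un\ge\frac{2N}5-2>n^8 .\qedhere
\]
\end{proof}

\section{Varieties with a special family}\label{sec:special}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{th:pencil}
A variety with property \textup{(S)} has a small pencil.
\end{theorem}

We use two classical results. The first is part of B.~Segre's description of varieties with many lines (see \cite{Ro}).

\begin{theorem}[B.~Segre]\label{th:segre}
Let $Y$ have dimension $n$ and codimension at least two in its span. If the lines of $Y$ through a general point sweep out a divisor, then that divisor is a $\P^{n-1}$, and these linear spaces form a one-parameter family.
\end{theorem}

\begin{theorem}[\cite{Ha}]\label{th:hartshorne}
Let $C$ be a smooth curve of genus $\gamma$ on a smooth complex projective surface. If $C^2>4\gamma+5$, then there is a birational map to a geometrically ruled surface that is an isomorphism near $C$ and takes $C$ to a section.
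\end{theorem}

Throughout the section $Y$ has property (S), and $(Z,\Lambda)$ is a general point of the special family $\cJ$. Note that $h=s+u-r>n^8$.

\begin{lemma}\label{lem:smooth}
The scheme $Y\cap\P(\Lambda)$ is smooth of dimension $d$ at each $y_i$.
\end{lemma}

\begin{proof}
Its tangent space at $y_i$ has dimension $d$. Suppose that its dimension at $y_i$ is smaller. Put $v=h-s$ and fix $y_1,\dots,y_v$. The remaining points are general, so $\Lambda$ moves in a family of dimension at least $(s-v)(\rho+1)$. A tangent vector $\varphi:\Lambda\to G$ to this family satisfies $\varphi(y_i)=0$ and $\varphi(L_i)\subset G_i$ for $i\le v$, and $\varphi(y_i)\in G_i$ for $i>v$. By Remark~\ref{rem:symmetry}, $\Lambda=L_1+\dots+L_v+\langle Z\rangle$. So such maps form a space of dimension at most $\rho(h-v)=\rho s$. It follows that $s\le(\rho+1)v\le n^4$, a contradiction.
\end{proof}

Let $\Gamma_i$ be the component of $Y\cap\P(\Lambda)$ through $y_i$. These components may coincide. Their union $\Gamma$ spans $\Lambda$. Letting each $y_i$ move freely on $\Gamma_i$ enlarges $\cJ$ to another special family, so we may assume that $Z$ is general in $\prod\Gamma_i$.

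Let $\cF\subset\Gr(h,V)$ be the image of $\cJ$, and let $U\subset\operatorname{Hom}(\Lambda,G)$ be its tangent space at $\Lambda$. For general $z\in\Gamma_i$, let $G_z$ be the image of $T_z$ in $G$. If $z$ moves along with $\Lambda$, then $\varphi(z)$ is its velocity modulo the tangent space to $\Gamma_i$. Hence $\varphi(z)\in G_z$ for all $\varphi\in U$. The evaluation map $U\to\bigoplus G_i$ is surjective, because $\cJ$ dominates $Y^s$.

Write $\dim U=\rho h-\kappa$. Since $\dim U=\dim\cJ-sd$, condition (iii) says that
\begin{equation}\label{eq:kappa}
\kappa<dr\le(n-1)n^3 .
\end{equation}
A \emph{frame} is a $\rho$-tuple $g_1,\dots,g_\rho\in G^*$ that restricts to a basis of each $G_i^*$. For any frame, the map $\varphi\mapsto(g_\beta\circ\varphi)_\beta$ embeds $U$ in $(\Lambda^*)^\rho$ as a subspace of codimension $\kappa$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(i)] Let $0\neq g\in G^*$. If $g\circ\varphi$ vanishes on a subspace $A\subset\Lambda$ for all $\varphi\in U$, then $\dim A\le u$.
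\item[(ii)] Let $B_1,\dots,B_{\kappa+1}$ be sets of points $z\in\Gamma$ at which a fixed frame restricts to a basis of $G_z^*$. Put $O_l=\langle B_1\cup\dots\cup B_l\rangle$ and $U_l=\{\varphi\in U:\varphi(O_l)=0\}$. There is an index $0\le l\le\kappa$ such that $U_l\to\bigoplus_a G_{z_a}$ is surjective whenever the points $z_a\in B_{l+1}$ form a basis of $O_{l+1}/O_l$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The form $g$ vanishes on fewer than $r$ of the $G_i$. So the forms $g\circ\varphi$ fill a space of dimension at least $s-r$, and $\dim A\le h-s+r=u$.

(ii) The codimensions of the images of $U_l$ in $((O_{l+1}/O_l)^*)^\rho$, for $0\le l\le\kappa$, add up to at most $\kappa$. One of them is zero.
\end{proof}

Let $q$ be the dimension of the image of the rational map
\[
\nu:\Gamma_i\dashrightarrow\Gr(\rho,G),\qquad z\longmapsto G_z .
\]
It does not depend on $i$. The next proof exploits the fact that $\Lambda^*$ is almost invariant under multiplication by the coordinates of $\nu$. Arguments of this type are familiar from additive combinatorics in function fields \cite{BCZ}.

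\begin{lemma}\label{lem:q}
We have $q=1$ and $\kappa\ge1$, and any $\kappa$ of the $\Gamma_i$ span $\Lambda$.
\end{lemma}

\begin{proof}
{\sc Step 1.} Suppose that $q=0$. Then $\varphi(\langle\Gamma_i\rangle)\subset G_i$ for all $\varphi\in U$, so $\dim\langle\Gamma_i\rangle\le n^3$ by Lemma~\ref{lem:basic}(i). Apply Lemma~\ref{lem:basic}(ii) to dense open subsets of $\Gamma_1,\dots,\Gamma_{\kappa+1}$, and put $t'=\dim O_{l+1}/O_l$. We have $t'\ge2$. Otherwise, by concavity, $n^7$ of the $\Gamma_i$ would span a space of dimension at most $\kappa n^3+n^7<2n^7$, although their tangent spaces $L_i$ are independent.

Mark general points of $\Gamma_1,\dots,\Gamma_l$ spanning $O_l$, and $t'$ general points $z_a$ of $\Gamma_{l+1}$. Every $\varphi\in U_l$ lifts to a tangent vector to the variety of marked configurations along which the first set of points is stationary. So when these points, and hence $O_l$, are held fixed, the $z_a$ are general points of $Y$. The image of $\Gamma_{l+1}$ under projection from $O_l$ is irreducible. It contains the images of the $z_a$ and lies in their span. Since $N-\dim O_{l+1}>n^8-n^7>n$, this contradicts Lemma~\ref{lem:trisecant} for the projection of $Y$.

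\smallskip\noindent{\sc Step 2.}
Thus $q\ge1$. For a general frame and a general $g\in G^*$, write $g=\sum f_\beta(z)g_\beta$ on $G_z$. The functions $f_\beta$, as $g$ varies, give the affine coordinates of $\nu$. So $f=f_1$ is non-constant on each $\Gamma_i$. On $\Gamma$ we have $g\circ\varphi=\sum f_\beta\,(g_\beta\circ\varphi)$. Hence $f\ell\in\Lambda^*$ whenever $(\ell,0,\dots,0)\in U$. It follows that
\[
E=\{\ell\in\Lambda^*: f\ell\in\Lambda^*\}
\]
has codimension at most $\kappa$ in $\Lambda^*$. The $\C[f]$-module $M=\C[f]\Lambda^*$ is free, and $\Lambda^*/fE$ surjects onto $M/fM$. Therefore at most $\kappa$ elements of $\Lambda^*$ can be linearly independent over $\C(f)$.

The spaces of forms vanishing on $\Gamma_1\cup\dots\cup\Gamma_l$ decrease strictly with $l$ until they reach zero. Forms chosen from the successive differences are independent over $\C(f)$. This proves the assertions about $\kappa$.

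Suppose finally that $q\ge2$. A second general choice of a frame and of $g$ gives a function $f'$ with the same properties, algebraically independent of $f$ on each $\Gamma_i$. Since $h>\kappa^2$, there is $0\ne\ell\in\Lambda^*$ such that $f'\ell,\dots,(f')^\kappa\ell$ all lie in $\Lambda^*$. Together with $\ell$, these are $\kappa+1$ elements independent over $\C(f)$, a contradiction.
\end{proof}

The next estimate is the source of the number $2n-3$.

\begin{lemma}\label{lem:key}
Let $A_1,\dots,A_s\subset\Lambda$ be a symmetric collection of $t$-dimensional subspaces. Suppose that $\dim A_i\cap T_i\ge d$ and that $\varphi(A_i)\subset G_i$ for all $\varphi\in U$. Then $t<2d$. Moreover, $\lambda(l)=\dim(A_1+\dots+A_l)$ satisfies
\begin{equation}\label{eq:increment}
\lambda(l)-\lambda(l-1)\ge d\quad\text{whenever }lt<n^7 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:increment} failed, concavity would give $\lambda(n^7)\le lt+(d-1)n^7<dn^7$. This contradicts $n^7$-independence.

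Take $b_\beta$ and $g_\beta$ as in Lemma~\ref{lem:frame}. Consider the following $2\rho+1$ subspaces of $\Lambda^*$:
\[
E_\beta=(A_1+\dots+A_{b_\beta-1})^\perp\quad(1\le\beta\le\rho),\qquad A_i^\perp\quad(1\le i\le\rho+1).
\]
Choose points $p_1,\dots,p_{h-t}$ successively, each general on some $\Gamma_i$ with $i\ge b_1$. We require each point to impose a new condition on every one of these subspaces that the earlier points have not reduced to zero. This is possible: a nonzero form vanishes on $\Gamma_i$ for fewer than $\kappa$ indices $i$, and $(2\rho+1)\kappa+r<s$.

Suppose that $\varphi\in U$ vanishes at all these points. They span $\Lambda$ modulo $A_i$ for each $i\le\rho+1$, so the image of $\varphi$ lies in $G_1\cap\dots\cap G_{\rho+1}=0$. Thus $\varphi$ is determined by the numbers $g_\beta(\varphi(p_a))$. Moreover $g_\beta\circ\varphi\in E_\beta$, so this form is zero as soon as $\varphi$ vanishes at the first $\dim E_\beta$ points. Filtering $U$ by vanishing at $p_1,p_2,\dots$, we obtain $\dim U\le\sum_\beta\min\{\dim E_\beta,h-t\}$. In other words,
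\[
\kappa\ge\sum_{\beta=1}^\rho\max\{\lambda(b_\beta-1),\,t\}.
\]
In particular $t\le\kappa<n^4$. As $b_\beta\le n^3$, inequality \eqref{eq:increment} shows that the term of index $\beta$ is at least $t+d(b_\beta-2)$. Hence $\kappa\ge dr+\rho(t-2d)$, and \eqref{eq:kappa} gives $t<2d$.
\end{proof}

\subsection{Case 1: $d\ge2$}
Let $\Phi_i\subset\Gamma_i$ be the component through $y_i$ of the fiber of $\nu$. It has dimension $d-1\ge1$. Lemma~\ref{lem:key} applies to $A_i=\langle\Phi_i\rangle$, so $\dim A_i<2d$. We will show that $\Phi_i$ sweeps out a member of a small pencil when $y_i$ is held fixed.

\smallskip\noindent{\sc Step 1.}
Choose general points $z_i\in\Phi_i$ for $i\le\kappa+1$. The $2\kappa+2$ points $y_i,z_i$ are independent, as one sees by letting $z_i$ tend to $y_i$. By Lemma~\ref{lem:basic}(ii) and symmetry, $U\to G_{y_i}\oplus G_{z_i}$ is surjective.

Let $\Delta\subset Y\times Y$ be the closure of the set of pairs $(y_i,z)$ with $z\in\Phi_i$, as $(Z,\Lambda)$ varies. It is irreducible and independent of $i$. For fixed $\Lambda$ these pairs fill a subvariety of $\Gamma_i\times\Gamma_i$ of dimension $2d-1$. Moving $\Lambda$ adds all $2\rho$ normal directions. So $\dim\Delta\ge2n-1$. On the other hand, the tangent spaces to $\Phi_i$ at $y_i$ and at $z$ meet, since $\dim A_i<2d$. As $Y$ is $2$-independent, $\Delta\ne Y\times Y$.

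Thus $\Delta$ is a divisor, and the directions just described span its tangent space. The fiber of $\Delta$ over $y_i$ is smooth at a general $z\in\Phi_i$. Let $D_i$ be its component through $z$. Then
\begin{equation}\label{eq:transversal}
D_i\text{ is a divisor meeting }\Gamma_i\text{ transversally along }\Phi_i\text{ near }z .
\end{equation}

\smallskip\noindent{\sc Step 2.}
Apply Lemma~\ref{lem:basic}(ii) to dense open subsets of $\Phi_1,\dots,\Phi_{\kappa+1}$. Put $O=O_l$ and $t'=\dim O_{l+1}/O_l$. By \eqref{eq:increment} we have $t'\ge d\ge2$. Since $\dim O<2n^5$, the projection $\pi$ from $O$ is generically finite on $Y$, by Lemma~\ref{lem:fixed}.

Let $\cK$ be the variety parametrizing the following data: a general point of $\cJ$, marked points on $\Phi_1,\dots,\Phi_l$ that span $O$, and points $z_2,\dots,z_{t'}\in\Phi_{l+1}$. Put $z_1=y_{l+1}$.

Any $\varphi\in U_l$ lifts to a tangent vector to $\cK$. Since $\varphi(y_i)=0$ for $i\le l$, we can choose the lift so that $y_1,\dots,y_l$ are stationary. The velocity of a marked point of $\Phi_i$ is then tangent to $D_i$. It is also tangent to $\Gamma_i$, because $\varphi(O)=0$. By \eqref{eq:transversal} it is tangent to $\Phi_i$, so we can make it zero as well.

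Now hold $y_1,\dots,y_l$ and the marked points fixed. Then $O$ is fixed. By the choice of $l$, the tuple $(z_1,\dots,z_{t'})$ still moves in a family of dimension at least
\[
t'\rho+t'(d-1)+1=n+(t'-1)(n-1).
\]
Hence $z_1$ is a general point of $Y$, and $z_2,\dots,z_{t'}$ are general points of $D=D_{l+1}$. We claim that
\begin{equation}\label{eq:claim}
D\text{ moves in a one-parameter family, and }\dim\langle\pi(D)\rangle\le t'+\rho .
\end{equation}

If $t'=2$, then $d=2$ and $\pi(\Phi_{l+1})$ is a line. So $\pi(D)$ is swept out by lines through the general point $\pi(z_1)$ of $\pi(Y)$, and \eqref{eq:claim} follows from Theorem~\ref{th:segre}.

If $t'\ge3$, then $(z_2,z_3)\in\Delta$, so $D$ is a component of the fiber of $\Delta$ over $z_2$. Thus finitely many of the divisors $D$ pass through a general point of $Y$, and they form a one-parameter family. By dimension, $(z_1,\dots,z_{t'})$ is general in $D^{t'}$. The span of the $\pi(z_a)$ contains $\pi(\Phi_{l+1})$, which has dimension $d-1\ge1$. Lemma~\ref{lem:trisecant}, applied to $\pi(D)$, now gives \eqref{eq:claim}.

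\smallskip\noindent{\sc Step 3.}
The space $\langle\pi(D)\rangle$ contains the $t'$-dimensional space $O_{l+1}/O\subset\Lambda/O$. By \eqref{eq:claim}, the image of $\langle D\rangle$ in $G$ has dimension at most $\rho$. By \eqref{eq:transversal} this image contains $G_{l+1}$. So, by symmetry, $\langle D_i\rangle$ has image $G_i$ for every $i$. Put $A_i'=\langle D_i\rangle\cap\Lambda$; it contains $A_i$.

The divisor $D_i$ depends on one parameter, and it moves when $y_i$ moves along $\Gamma_i$. Hence every $\varphi\in U$ lifts to a tangent vector to $\cJ$ along which $D_i$ is stationary. Since $\dim A_i'$ is locally constant, it follows that $\varphi(A_i')\subset G_i$. By Lemma~\ref{lem:key},
\[
\dim\langle D_i\rangle=\dim A_i'+\rho\le2d-1+\rho\le2n-2 .
\]
So the divisors $D_i$ form a small pencil.

\subsection{Case 2: $d=1$}
Here $\kappa<r\le n^3$. Put $h_1=\dim\langle\Gamma_1\rangle$. By Lemma~\ref{lem:q} we have $h_1\ge h/\kappa>n^5$.

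\smallskip\noindent{\sc Step 1.}
We show that $\Gamma_1$ is a rational normal curve. Otherwise a general hyperplane section of $\Gamma_1$ has at least $h_1$ points. Any $h_1$ of them satisfy a linear relation $\sum\lambda_ap_a=0$ with all $\lambda_a\ne0$, and any $h_1-1$ of them are general points of $\Gamma_1$. Since $h_1-1\ge r$, the sum $\sum G_{p_a}$ contains $G_z$ for general $z\in\Gamma_1$. Since $h_1>u$, this sum is $G$, by Lemma~\ref{lem:basic}(i).

Add $h-h_1$ general points of suitable $\Gamma_i$, so that the $h$ points $p_a$ span a hyperplane of $\Lambda$. If $\varphi\in U$ vanishes on this hyperplane, then its image lies in $G_i$ whenever $\Gamma_i$ is not contained in the hyperplane. This happens for more than $\rho$ indices, so $\varphi=0$. Thus $U$ embeds in $\bigoplus_{a=1}^hG_{p_a}$. It lies in the kernel of the surjection onto $G$ given by the $\lambda_a$. Hence $\kappa\ge r$, a contradiction.

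\smallskip\noindent{\sc Step 2.}
Let $\widetilde Y\to Y$ be a resolution, and let $H$ be the pull-back of $\cO(1)$. Let $\cN$ be the normal bundle of the strict transform of $\Gamma_1\cong\P^1$. The forms in $G^*$ generate $\cN^*\otimes H$ generically. Hence
\[
\cN=\bigoplus_{\beta=1}^{n-1}\cO(h_1-1-a_\beta)\quad\text{with all }a_\beta\ge0 .
\]
The curve moves with $\Lambda$. This gives a linear map $U\to H^0(\cN)$, and the elements of its kernel vanish on $\langle\Gamma_1\rangle$. So $h^0(\cN)\ge\rho h_1-\kappa$, and therefore $\sum a_\beta\le\kappa$. Since $h_1-1>3\kappa$, the bundles $S^i\cN^*\otimes H^2$ have no sections for $i\ge3$. Filtering by the order of vanishing along the curve, we get
\[
h^0(\widetilde Y,H^2)\le\sum_{i=0}^2h^0(S^i\cN^*\otimes H^2)\le(n+1)(h_1+\kappa)+\binom n2 .
\]
Let $\delta=\deg Y$. Castelnuovo's method of successive hyperplane sections (see \cite[Chapter~3]{Har}) gives
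\[
h^0(\widetilde Y,H^2)\ge nN-\binom n2+\min\{\delta,\ 2(N-n)-1\}.
\]
As $h_1\le N$ and $N>n^8$, it follows that $\delta\le N+2n^4<2(N-n)$.

A general curve section of $Y$ spans a $\P^{N-n}$. By Clifford's theorem its hyperplane class is non-special, so its geometric genus satisfies $\gamma\le\delta-(N-n)\le2n^4+n$. Hence $\delta\ge N-n>4\gamma+5$. By Theorem~\ref{th:hartshorne}, a general surface section of $Y$ is ruled by lines. So a general linear space of codimension $n-2$ through a general point $y$ contains a line of $Y$ through $y$. The lines through $y$ therefore sweep out a divisor. By Theorem~\ref{th:segre}, $Y$ is covered by a one-parameter family of $\P^{n-1}$'s, and this is a small pencil. The proof of Theorem~\ref{th:pencil} is complete. \qed

\section{Classification of Grassmann defective varieties with $N\ge8n^8$}\label{sec:classification}

We first check that a small pencil deserves its name.

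\begin{lemma}\label{lem:unique}
If $N>(2n-2)^2$, then $Y$ has at most one small pencil, and exactly one of its members passes through a general point.
\end{lemma}

\begin{proof}
Suppose that two distinct divisors $D$ and $D'$, belonging to small pencils that may coincide, pass through a general point. Then the pair $(D,D')$ is general in the product of the two parameter curves. Fix $2n-2$ general members of the second pencil. They meet a general $D$ in $2n-2$ general points of $D$, and these points span $\langle D\rangle$. So the fixed members span $V$, and $N\le(2n-2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $m=\lfloor N/(n+c)\rfloor+n^7$. Since $c\ge n+1$ and $N\ge8n^8$, we have $(m+n)(n+1)<N$. Assume that (a) fails. Then $Y$ is $m$-independent by Lemma~\ref{lem:cone}. By Theorems~\ref{th:reduction} and~\ref{th:pencil}, either $Y$ has a small pencil, or both $Y_j$ and $Y_{j+1}$ have one for some $j<m-n^7$.

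In the second case, let $P$ be the set of $j$ points defining $Y_j$, and let $y$ be one more general point. The projections $Y\dashrightarrow Y_j\dashrightarrow Y_{j+1}$ are generically finite. By Lemma~\ref{lem:unique}, the small pencil of $Y_j$ maps to that of $Y_{j+1}$. So $P$ and $P\cup\{y\}$ induce the same pencil of irreducible divisors on $Y$. Exchanging one point at a time, we see that this pencil does not depend on $P$. For its general member $D$, the space $\langle D\rangle$ has dimension at most $2n-2<m-j$ modulo $j$ general tangent spaces. By Lemma~\ref{lem:fixed}, $\dim\langle D\rangle\le2n-2$.
\end{proof}

We now show that both alternatives produce defects. Part (ii) uses reducible forms, as in the examples of \cite{CGG0,AB2}.

\begin{proposition}\label{prop:converse}\leavevmode
\begin{itemize}
\item[(i)] If $\sigma_j(Y)$ is a cone for some $j\le\frac N{n+c}-n-1$, then $T(Y;k)$ is false.
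\item[(ii)] Let $Y$ be normal and linearly normal, with $N\ge8n^8$. If $Y$ has a small pencil parametrized by $\P^1$, then $T(Y;k)$ is false for some $k\ge n$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The vertex lies in the sum of any $j$ general tangent spaces, so $Y$ is not $(j+1)$-independent. The proof of Lemma~\ref{lem:cone} gives $j'\le j+n$ such that $K_y=T_y\cap(T_1+\dots+T_{j'})$ is nonzero and depends only on $y$. In a linear relation among $T_y,T_1,\dots,T_{j'}$, the component in $T_i$ lies in $K_{y_i}$. So every general $K_y$ lies in the fixed space $O=K_{y_1}+\dots+K_{y_{j'}}$. Hence $s=j'c+1$ general spaces $K_y\otimes w\subset O\otimes W$ are dependent. Since $s(n+c)\le Nc$ and $s\le N-n$, the statement $T(Y;k;s)$ is false.

(ii) Let $f$ be a rational function defining the pencil, whose polar divisor $D$ is a general member. Put $\tau=\dim\langle D\rangle\le2n-2$, $s=N-\tau-1$ and $k=\lfloor s/2\rfloor$. There is a nonzero linear form $g$ vanishing on $D$ and at $y_1,\dots,y_s$. By our hypotheses $fg$ is also a linear form, and it agrees with $f(y_i)g$ on $T_i$. For $\xi,\xi'\in W^*$, the form $g\otimes\xi+fg\otimes\xi'$ annihilates the tangent space at $(y_i,w_i)$ as soon as $\xi(w_i)+f(y_i)\xi'(w_i)=0$. These are $s$ conditions on $2c>s$ unknowns. So $\sigma_s(Y\times\P^k)$ does not fill the ambient space. On the other hand, $s\ge c$ and $uc\le(2n-1)(s/2+1)\le sn$, so the right-hand side of \eqref{eq:expected} is $Nc$.
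\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
A small pencil defines a rational map from $Y$ onto a curve, by Lemma~\ref{lem:unique}. This curve is rational, because $H^1(Y,\cO_Y)=0$. Now apply Theorem~\ref{th:main} and Proposition~\ref{prop:converse}(ii).
\end{proof}

The following corollary applies, for instance, to Grassmannians and to Chow varieties of large codimension.

\begin{corollary}\label{cor:invariant}
Let a connected semisimple group act irreducibly on $V$ and preserve $Y$. Let $N\ge8n^8$. If $T(Y;k)$ is false for some $k\ge n$, then $Y$ has an invariant small pencil, and the group acts on its base through a surjection onto $\mathrm{PGL}_2$.
\end{corollary}

\begin{proof}
The vertex of a secant variety is an invariant subspace, so (a) cannot hold. The small pencil is invariant by Lemma~\ref{lem:unique}. Its members are not invariant, since they span proper subspaces. So the group acts non-trivially on the base curve.
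\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SV}]
Suppose that $T(Y;k)$ is false for some $k\ge n$. By Corollary~\ref{cor:invariant}, $Y=\P^1\times Y'$, where the Segre-Veronese variety $Y'$ satisfies $\dim\langle Y'\rangle\le2\dim Y'$. This inequality fails for a Veronese variety of degree at least two, for $\P^a\times\P^b$ with $a,b\ge2$, and for a product of three factors. It keeps failing when factors are added. So $Y'$ is $\P^b$ or $\P^1\times\P^b$, with all degrees equal to one. Conversely, these two series are Grassmann defective by Proposition~\ref{prop:converse}(ii). In the second series the members of the pencil span exactly a $\P^{2n-3}$, so this number cannot be lowered.

By Theorem~\ref{th:smallk}, it remains to verify (J) for the other varieties $Y$. In affine coordinates $x_1,\dots,x_n$ on the factors, the second fundamental form is spanned by certain monomials $x_ix_l$. These are the products of coordinates from different factors, and the products of coordinates from one factor of degree at least two. View them as the edges and loops of a graph on $n$ vertices.

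Since $N\ge8n^8$, the total degree is at least three, so this graph is connected and not bipartite. Hence the equations $\xi_i+\xi_l=0$, one for each edge, have only the zero solution. This means that the second fundamental form is injective when one argument is $(1,\dots,1)$. So, in general coordinates, the first $2n+1$ vectors of Definition~\ref{def:J} are independent. The graph has more than $n$ edges unless $Y$ is the Segre variety $(\P^1)^3$ or belongs to the first series. Thus all $2n+2$ vectors are independent. Let $A$ be their span.

Let $\dim O\le6n^2$. Choose a Hermitian metric on $V$ invariant under the product of the special unitary groups of the factors, and let $P_A$ and $P_O$ be the orthogonal projectors. By Schur's lemma, the average of $\operatorname{tr}(P_{gA}P_O)$ over this group is $\dim A\cdot\dim O/N<1$. So $gA\cap O=0$ for some $g$, and (J) holds. The formula for the generic rank follows from equality in \eqref{eq:expected}.
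\end{proof}

\section{Conjectures}\label{sec:conjecture}

Some lower bound on $N$ is needed in our theorems. Table~\ref{table} lists known Grassmann defective Veronese varieties (compare \cite[Section~5]{AB}). None of them has a small pencil or a proper secant variety that is a cone.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$Y$ & degree & $k$ & $s$ & References\\ \hline
$\P^2$ & $3$ & $1$ & $5$ & \cite{DF,CaCh}\\ \hline
$\P^3$ & $2$ & $4$ & $6$ & \cite{CaCh}\\ \hline
$\P^{2a+1}$ & $2$ & $2$ & $3a+2$ & \cite{O}\\ \hline
\end{tabular}
\end{center}
\caption{}\label{table}
\end{table}

The last row shows that for $k<n$ the bound must be at least quadratic in $n$. For $k\ge n$ we know of no such series, and we expect a much weaker hypothesis to suffice.

\begin{conjecture}
There is an absolute constant $K$ with the following property. If $Y$ is a Segre-Veronese variety with $N\ge Kn$ that belongs to neither series of Theorem~\ref{th:SV}, then $T(Y;k)$ is true for all $k\ge n$.
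\end{conjecture}

We also do not know whether Theorem~\ref{th:main} remains true for $1\le k<n$ without condition (J).

\end{document}
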